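\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the asymptotics for cubic NLS systems]
{A Short Proof of the Long-Time Asymptotics for Cubic NLS Systems with a Bounded Reduced ODE System}
\author{Claude}
\date{Autonomous unpublished manuscript}

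\begin{abstract}
We give a short proof of a theorem of Masaki, Segata, and Uriya on the global existence and asymptotic behavior of small solutions to a class of cubic nonlinear Schr\"odinger (NLS) systems on the line. The proof uses no bootstrap argument and no conserved quantity. After a change of variables we cut off the nonlinearity, so that the solution is automatically global, and one contraction produces its asymptotic profile. An elementary bound for the reduced system of ordinary differential equations (ODE) then shows that the cut-off never acts. The class of data and the rate of convergence are those of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior for large time of small solutions $u=(u_1,u_2):\R\times\R\to\C^2$ to
\begin{equation}\label{eq:NLS}
i\pt_t u_j+\frac12\pt_x^2u_j=F_j(u_1,u_2),\qquad u_j(0,x)=u_{j,0}(x)\qquad(j=1,2),
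\end{equation}
where $F=(F_1,F_2)$ is a gauge invariant cubic nonlinearity with real coefficients:
\begin{align*}
F_1&=c_1|u_1|^2u_1+c_2|u_1|^2u_2+c_3u_1^2\ol{u_2}+c_4u_1|u_2|^2+c_5\ol{u_1}u_2^2+c_6|u_2|^2u_2,\\
F_2&=c_7|u_1|^2u_1+c_8|u_1|^2u_2+c_9u_1^2\ol{u_2}+c_{10}u_1|u_2|^2+c_{11}\ol{u_1}u_2^2+c_{12}|u_2|^2u_2.
\end{align*}
Our purpose is to give a simpler proof of the main theorem of Masaki--Segata--Uriya \cite{MSU}.

For the single cubic equation with a real coefficient, small solutions behave like free solutions with a logarithmic correction in the phase. This goes back to Ozawa \cite{Oz} for the final value problem and to Hayashi--Naumkin \cite{HaNa} for the initial value problem (see \cite{IfTa,KaPu,LS} for other proofs). For systems, the phase correction is replaced by the flow of the \emph{reduced ODE system}
\begin{equation}\label{eq:ODE}
i\phi'(s)=F(\phi(s)),\qquad \phi=(\phi_1,\phi_2),
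\end{equation}
in the time $s=\log t$. A general result of this type is due to Katayama--Sakoda \cite{KaSa}.

The systems \eqref{eq:NLS} were classified in \cite{MSU2} with the help of the matrix
\[
\mathscr{A}=
\begin{bmatrix}
c_2-c_3&-c_1+c_8-c_9&-c_7\\
c_5&-c_3+c_{11}&-c_9\\
c_6&-c_4+c_5+c_{12}&-c_{10}+c_{11}
\end{bmatrix}.
\]
It governs the evolution under \eqref{eq:ODE} of the quadratic forms
\[
\mathcal{Q}(\vec a)=a_1|\phi_1|^2+2a_2\Re(\ol{\phi_1}\phi_2)+a_3|\phi_2|^2,
\qquad \vec a={}^t(a_1,a_2,a_3)\in\R^3.
\]
Such a form is definite, that is, $|\mathcal{Q}(\vec a)|\sim|\phi|^2:=|\phi_1|^2+|\phi_2|^2$, when $\vec a$ lies in
\[
\mathcal{P}_+=\{\vec a\in\R^3\ ;\ a_1a_3>a_2^2\}.
\]
If $\ker\mathscr{A}$ meets $\mathcal{P}_+$ (the weak null gauge condition), then \eqref{eq:ODE} conserves a definite quadratic form. Masaki \cite{Ma} treated a class in which a quartic polynomial is conserved instead. In the classes introduced in \cite{MSU}, the conserved quantities need not be polynomials.

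\subsection{A bound for solutions of \eqref{eq:ODE}}
Write $W(\lambda)=\{\vec a\in\R^3\ ;\ \mathscr{A}\vec a=\lambda\vec a\}$. The two hypotheses of \cite{MSU} are as follows.

\begin{assumption}\label{A1}
There are nonzero real numbers $\lambda_1\ne\lambda_2$ such that both $W(\lambda_1)$ and $W(\lambda_2)$ meet $\mathcal{P}_+$.
\end{assumption}

\begin{assumption}\label{A2}
The eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $\mathscr{A}$ are real and distinct, with $\lambda_3\ne0$ and $\lambda_j/\lambda_3<1$ for $j=1,2$. The spaces $W(\lambda_3)$ and $W(\lambda_1)\oplus W(\lambda_2)$ meet $\mathcal{P}_+$, while $W(\lambda_1)$ and $W(\lambda_2)$ do not.
\end{assumption}

They enter our argument only through the next statement, which is \cite[Theorem 1.4]{MSU}. We reprove it, treating both assumptions at once.

\begin{theorem}\label{thm:ODE}
Under Assumption \ref{A1} or \ref{A2}, there is $K\ge1$ such that every solution of \eqref{eq:ODE} is global and satisfies
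\begin{equation}\label{eq:bdd}
|\phi(s)|\le K|\phi(0)|\qquad(s\in\R).
\end{equation}
\end{theorem}

\subsection{Main result}
We write $\|\cdot\|_p$ for the $L^p(\R)$ norm, using the Euclidean norm on $\C^2$ for vector-valued functions. The spaces $H^1$ and $H^{0,1}$ carry the norms
\[
\|f\|_{H^1}=\|f\|_2+\|f'\|_2,\qquad \|f\|_{H^{0,1}}=\|f\|_2+\|xf\|_2,
\]
and $C_b$ is the space of bounded continuous functions on $\R$. Let $U(t)=e^{it\pt_x^2/2}$. The following is \cite[Theorem 1.5]{MSU}, with explicit constants.

\begin{theorem}\label{thm:main}
Let Assumption \ref{A1} or \ref{A2} hold. There are $\eps_0,\delta>0$ with the following property. Whenever $\eps:=\|u_{1,0}\|_{H^{0,1}}+\|u_{2,0}\|_{H^{0,1}}\le\eps_0$, the problem \eqref{eq:NLS} has a unique solution $u\in C(\R;L^2)$ such that $U(-t)u\in C(\R;H^{0,1})$. Moreover, there are $\psi^\pm\in C_b$ with $\|\psi^\pm\|_\infty\le13\eps$ such that
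\begin{equation}\label{eq:asymp}
\Big\|u(t,x)-(it)^{-\frac12}e^{\frac{ix^2}{2t}}A^\pm\big(\pm\log|t|,\tfrac xt\big)\Big\|_{L^p_x}
\le12\eps|t|^{-\frac34+\frac1{2p}+\delta\eps^2}
\end{equation}
for $\pm t\ge1$ and $2\le p\le\infty$. Here $A^\pm(\cdot,\xi)$ is the solution of \eqref{eq:ODE} with $A^\pm(0,\xi)=\psi^\pm(\xi)$.
\end{theorem}

The proof in \cite{MSU} begins with a bootstrap argument for two norms of $u$. To close it, products of real powers of quadratic forms are differentiated along a perturbation of \eqref{eq:ODE}, with a separate construction for each assumption. The profile is built afterwards. We reverse this order. If $F$ is cut off outside a ball of radius $R\sim\eps$, it becomes globally Lipschitz with constant $O(\eps^2)$. For \emph{any} such nonlinearity the transformed equation has a global solution, which stays within $12\eps$ of an exact solution of the corresponding ODE system. Since this distance does not depend on $R$, the bound \eqref{eq:bdd} lets us choose $R$ so that the cut-off never acts. Thus the structure of $F$ is used only on exact solutions of \eqref{eq:ODE}, and no continuity argument is needed.

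The individual tools are known. The change of variables in Section \ref{S:local} and the estimate \eqref{eq:lin} are those of \cite{HaNa}. The construction of the profile by integration from infinity follows Hayashi--Li--Naumkin \cite{HLN}, as do \cite{Ma,MSU}. Cutting off a nonlinearity in order to transfer stability from a reduced equation to the full one is a standard device of center manifold theory; see \cite{Carr}.

The idea that boundedness for \eqref{eq:ODE} can replace a conservation law is not new either. Masaki--Uriya \cite[Section 1.5]{MaUr} report a generalization of \cite{KaSa} by Katayama and Masaki, which allows derivative nonlinearities and assumes \eqref{eq:bdd} under the name \emph{bounded weak null condition}. We know that work only through this account, which indicates that it asks more of the data than is needed in the presence of a conservation law. See Keir \cite{Keir} for a related criterion for wave equations. None of these results is used here. Apart from elementary analysis, we quote only one Strichartz estimate, for the local theory.

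\subsection{Example}
The first model system of \cite{MSU} is
\[
F_1=(\zeta+1)|u_1|^2u_2+\zeta|u_2|^2u_2,\qquad
F_2=2\zeta(|u_1|^2+|u_2|^2)u_1+\ol{u_1}u_2^2
\]
with $\zeta\ne0$. For a nonzero solution of \eqref{eq:ODE}, put $\sigma=2\int_0^s\Im(\ol{\phi_1}\phi_2)\,ds'$. By \eqref{eq:quad} below, between the times $0$ and $s$ the forms $2|\phi_1|^2+|\phi_2|^2$ and $|\phi|^2$ are multiplied by $e^\sigma$ and $e^{(1-\zeta)\sigma}$, respectively. Their quotient stays in $[1,2]$, so $|\zeta\sigma|\le\log2$. Hence \eqref{eq:bdd} holds with $K^2=2^{|1-\zeta|/|\zeta|}$.

\smallskip

Section \ref{S:ODE} extends this computation to a proof of Theorem \ref{thm:ODE}. Section \ref{S:local} contains the standard local theory and change of variables. Theorem \ref{thm:main} is proved in Section \ref{S:main}.

\section{Boundedness of the solution to the ODE system}\label{S:ODE}

\begin{proof}[Proof of Theorem \ref{thm:ODE}]
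Let $\phi$ be a maximal solution of \eqref{eq:ODE}. We may assume $\phi(0)\ne0$.

{\bf Step 1}. We verify the basic identity of \cite{MSU2}. Put $\rho_j=|\phi_j|^2$, $z=\ol{\phi_1}\phi_2$, $\mathcal{R}=2\Re z$, and $\mathcal{I}=2\Im z$. Since the $c_j$ are real,
\begin{align*}
\rho_1'&=2\Im(\ol{\phi_1}F_1)=2\Im\big[(c_2-c_3)\rho_1z+c_5z^2+c_6\rho_2z\big],\\
\mathcal{R}'&=2\Im(\ol{\phi_2}F_1+\ol{\phi_1}F_2)\\
&=2\Im\big[(-c_1+c_8-c_9)\rho_1z+(-c_3+c_{11})z^2+(-c_4+c_5+c_{12})\rho_2z\big],\\
\rho_2'&=2\Im(\ol{\phi_2}F_2)=2\Im\big[-c_7\rho_1z-c_9z^2+(-c_{10}+c_{11})\rho_2z\big].
\end{align*}
As $2\Im z^2=\mathcal{I}\mathcal{R}$, this says that\footnote{The additional factor $2$ printed in \cite[Proposition 1.1]{MSU} has no effect on the results there.}
\begin{equation}\label{eq:quad}
\frac{d}{ds}\mathcal{Q}(\vec a)=\mathcal{I}\,\mathcal{Q}(\mathscr{A}\vec a)\qquad(\vec a\in\R^3).
\end{equation}

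{\bf Step 2}. Either assumption provides $\lambda\ne0$, numbers $\theta_1,\theta_2<1$, and vectors $\vec a\in\mathcal{P}_+$ and $\vec b=\vec b_1+\vec b_2\in\mathcal{P}_+$ such that
\[
\mathscr{A}\vec a=\lambda\vec a,\qquad \mathscr{A}\vec b_j=\theta_j\lambda\vec b_j\quad(j=1,2).
\]
Under Assumption \ref{A2}, take $\lambda=\lambda_3$ and $\theta_j=\lambda_j/\lambda_3$. Under Assumption \ref{A1}, label the eigenvalues so that $|\lambda_1|\le|\lambda_2|$, and take $\lambda=\lambda_2$, $\theta_1=\theta_2=\lambda_1/\lambda_2$, and $\vec b_2=0$.

Let $\tau=\lambda\int_0^s\mathcal{I}\,ds'$. By \eqref{eq:quad}, between the times $0$ and $s$ the forms $\mathcal{Q}(\vec a)$ and $\mathcal{Q}(\vec b_j)$ are multiplied by $e^\tau$ and $e^{\theta_j\tau}$. Since $\mathcal{Q}(\vec a)$ and $\mathcal{Q}(\vec b)$ are definite, they give respectively
\[
|\phi(s)|^2\sim e^{\tau}|\phi(0)|^2,\qquad
|\phi(s)|^2\lesssim(e^{\theta_1\tau}+e^{\theta_2\tau})|\phi(0)|^2,
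\]
with constants independent of $\phi$ and $s$. Hence $e^\tau\lesssim e^{\theta_1\tau}+e^{\theta_2\tau}$, which bounds $\tau$ from above because $\theta_j<1$. The first relation now gives \eqref{eq:bdd} on the maximal interval, and this interval is therefore $\R$.
\end{proof}

\section{Local existence of the solution and change of variables}\label{S:local}

By a solution on an interval $I$ we mean, as usual, a function $u$ such that $f(t)=U(-t)u(t)$ belongs to $C(I;H^{0,1})$ and satisfies, for $t,t_0\in I$,
\begin{equation}\label{eq:Duhamel}
f(t)=f(t_0)-i\mathcal{N}f(t),\qquad
\mathcal{N}f(t):=\int_{t_0}^tU(-t')F\big(U(t')f(t')\big)\,dt'.
\end{equation}
The next proposition is standard (see \cite{Caz}, and compare \cite[Section 2.3]{MSU3} for the uniqueness). We include a proof for completeness.

\begin{proposition}\label{prop:local}
Two solutions on an interval that agree at one time are equal. If $\eps$ is small enough, then \eqref{eq:NLS} has a solution on $[-1,1]$ with $\|U(-t)u(t)\|_{H^{0,1}}\le2\eps$.
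\end{proposition}

\begin{proof}
Let $t\ne0$ and $J=U(t)xU(-t)=x+it\pt_x$. For scalar functions $f_k\in H^{0,1}$, the functions $g_k=U(t)f_k$ satisfy
\[
\|g_k\|_2+\|Jg_k\|_2=\|f_k\|_{H^{0,1}},\qquad
\|g_k\|_\infty\le|t|^{-\frac12}\|f_k\|_1\lesssim|t|^{-\frac12}\|f_k\|_{H^{0,1}}.
\]
For $h=g_1\ol{g_2}g_3$ we have $Jh=(Jg_1)\ol{g_2}g_3-g_1\ol{Jg_2}g_3+g_1\ol{g_2}Jg_3$. H\"older's inequality thus gives
$\|h\|_1+\|Jh\|_1\lesssim|t|^{-1/2}\prod_k\|f_k\|_{H^{0,1}}$.
We apply the Strichartz estimate \cite[Theorem 2.3.3]{Caz}
\[
\Big\|\int_IU(-t)h(t)\,dt\Big\|_2\lesssim\|h\|_{L^{4/3}(I;L^1(\R))}
\]
to $h$ and to $Jh$. Since $\||t|^{-1/2}\|_{L^{4/3}(I)}\lesssim|I|^{1/4}$ for every compact interval $I$, it follows that $\mathcal{N}$ maps $X=C(I;H^{0,1})$ into itself and that
\[
\|\mathcal{N}f-\mathcal{N}\tilde f\|_X\lesssim|I|^{\frac14}\big(\|f\|_X+\|\tilde f\|_X\big)^2\|f-\tilde f\|_X.
\]
On short intervals, this gives uniqueness. For $I=[-1,1]$, $t_0=0$, and small $\eps$, it shows that the right side of \eqref{eq:Duhamel} is a contraction of the ball $\|f\|_X\le2\eps$.
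\end{proof}

Let $\F$ be the unitary Fourier transform, which maps $H^{0,1}$ isometrically onto $H^1$. Put
\[
M(t)f=e^{\frac{ix^2}{2t}}f,\qquad (D(t)f)(x)=(it)^{-\frac12}f(x/t).
\]
The formula for the kernel of $U(t)$ reads $U(t)=M(t)D(t)\F M(t)$, and $\F M(t)=U(-1/t)\F$. For $t=e^s\ge1$ we introduce
\[
w(s)=\F U(-t)u(t),\qquad v(s)=U(-e^{-s})w(s),
\]
so that
\begin{equation}\label{eq:uv}
u(t)=M(t)D(t)v(s).
\end{equation}
Since $F(cz)=|c|^2cF(z)$ for $c\in\C$, we have $F(u)=t^{-1}M(t)D(t)F(v)$, and so $\F U(-t)F(u)=t^{-1}U(1/t)F(v)$. Therefore $u$ is a solution on $[1,\infty)$ if and only if $w\in C([0,\infty);H^1)$ and
\begin{equation}\label{eq:w}
i\pt_sw=U(e^{-s})F(v).
\end{equation}

We shall use the elementary inequality
\begin{equation}\label{eq:GN}
\|f\|_\infty\le\|f\|_2^{\frac12}\|f'\|_2^{\frac12}\le\tfrac12\|f\|_{H^1}
\end{equation}
and its consequence
\begin{equation}\label{eq:lin}
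\|(U(h)-1)f\|_p\le2h^{\frac14+\frac1{2p}}\|f'\|_2\qquad(f\in H^1,\ h>0,\ 2\le p\le\infty).
\end{equation}
Indeed, $|e^{-ihk^2/2}-1|\le\min(2,hk^2/2)\le h^{1/2}|k|$, so $g=(U(h)-1)f$ satisfies $\|g\|_2\le h^{1/2}\|f'\|_2$ and $\|g'\|_2\le2\|f'\|_2$. This gives the case $p=2$ and, by \eqref{eq:GN}, the case $p=\infty$. H\"older's inequality gives the rest.

\section{Approximation by the ODE system and global existence}\label{S:main}

We first study \eqref{eq:w} with $F$ replaced by an arbitrary map with a small Lipschitz constant.

\begin{proposition}\label{prop:Lip}
Let $G:\C^2\to\C^2$ be $\ell$-Lipschitz, with $\ell\le\frac1{12}$ and $G(0)=0$. Let $\|w_0\|_{H^1}\le\eta$. Then
\begin{equation}\label{eq:wG}
i\pt_sw=U(e^{-s})G(v),\qquad v=U(-e^{-s})w,\qquad w(0)=w_0
\end{equation}
has a solution $w\in C([0,\infty);H^1)$. Moreover, there is $A\in C([0,\infty);L^2\cap C_b)$ which solves $i\pt_sA(s,\xi)=G(A(s,\xi))$ for every $\xi\in\R$ and satisfies
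\begin{equation}\label{eq:close}
\|v(s)-A(s)\|_p\le6\eta e^{-\gamma_ps},\qquad \gamma_p:=\tfrac14+\tfrac1{2p}-\ell,
\end{equation}
for $s\ge0$ and $2\le p\le\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1}. As an $L^2$-valued function of $(s,w)\in[0,\infty)\times L^2$, the right side of the equation is continuous, and it is $\ell$-Lipschitz in $w$. Picard's theorem gives a global solution $w\in C^1([0,\infty);L^2)$. The translate $w(s,\cdot+h)$ solves the same equation, so by Gronwall's inequality
\[
\|w(s,\cdot+h)-w(s)\|_2\le e^{\ell s}\|w_0(\cdot+h)-w_0\|_2\le\eta e^{\ell s}|h|.
\]
The characterization of $H^1$ by difference quotients now yields
\begin{equation}\label{eq:H1}
\|\pt_\xi v(s)\|_2\le\eta e^{\ell s},\qquad \|\pt_\xi G(v(s))\|_2\le\ell\eta e^{\ell s}.
\end{equation}
In particular, $\pt_sw$ is locally bounded in $H^1$, and so $w\in C([0,\infty);H^1)$.

{\bf Step 2}. Let $Z$ be the Banach space of all $d\in C([0,\infty);L^2\cap C_b)$ with
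\[
\|d\|_Z:=\sup_{s\ge0,\ 2\le p\le\infty}e^{\gamma_ps}\|d(s)\|_p<\infty.
\]
Since $\gamma_p\ge\frac16$, the operator $d\mapsto\int_s^\infty d(\sigma)\,d\sigma$ has norm at most $6$ on $Z$. Put $B=B(s)=U(e^{-s})-1$. The functions $v$, $Bv$, and $BG(v)$ are continuous in $L^2$ and locally bounded in $H^1$, hence continuous in $C_b$ by \eqref{eq:GN}. From \eqref{eq:lin} and \eqref{eq:H1},
\[
\|Bv\|_Z\le2\eta,\qquad \|BG(v)\|_Z\le2\ell\eta.
\]
Therefore
\[
\Phi(d)(s)=(Bv)(s)+i\int_s^\infty\big(G(v+d)-G(v)-BG(v)\big)(\sigma)\,d\sigma
\]
defines a map $Z\to Z$ with Lipschitz constant $6\ell\le\frac12$, and $\|\Phi(0)\|_Z\le2\eta+12\ell\eta\le3\eta$. Its fixed point $d$ satisfies $\|d\|_Z\le6\eta$, which is \eqref{eq:close} for $A:=v+d$.

Finally, $v+Bv=w$ and $G(v)+BG(v)=i\pt_sw$. The equation $d=\Phi(d)$ thus reads
\[
A(s)=w(s)+i\int_s^\infty\big(G(A)-i\pt_\sigma w\big)\,d\sigma.
\]
Differentiating, we get $i\pt_sA=G(A)$ in $L^2$, that is, $A(s)=A(0)-i\int_0^sG(A)\,d\sigma$. Both sides are continuous in $\xi$, so this holds for every $\xi$.
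\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be as in Theorem \ref{thm:ODE}, and let $\Lambda>0$ be a Lipschitz constant for $F$ on the closed unit ball of $\C^2$. Set
\[
R=(13K+12)\eps,\qquad \delta=\Lambda(13K+12)^2,\qquad G=F\circ P,
\]
where $P$ is the nearest point projection of $\C^2$ onto the ball $\{|z|\le R\}$. Then $G=F$ on this ball. Since $P$ is $1$-Lipschitz and $F$ is homogeneous of degree three, $G$ is Lipschitz with constant $\ell=\Lambda R^2=\delta\eps^2$. Choose $\eps_0$ so small that $\delta\eps_0^2\le\frac1{12}$ and that Proposition \ref{prop:local} gives a solution $u$ on $[-1,1]$. Let $w$, $v$, and $A$ be given by Proposition \ref{prop:Lip} with $w_0=\F U(-1)u(1)$ and $\eta=2\eps$.

We show that the cut-off never acts. By \eqref{eq:GN} and \eqref{eq:close}, the function $\psi^+:=A(0)\in C_b$ satisfies
\[
\|\psi^+\|_\infty\le\|v(0)\|_\infty+12\eps\le13\eps.
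\]
By Theorem \ref{thm:ODE}, the solution $A^+(\cdot,\xi)$ of \eqref{eq:ODE} starting from $\psi^+(\xi)$ is bounded by $13K\eps\le R$. It therefore also solves $i\pt_sA^+=G(A^+)$, and uniqueness for this Lipschitz equation gives $A=A^+$ for $s\ge0$. Using \eqref{eq:close} again, we obtain
\[
\|v(s)\|_\infty\le13K\eps+12\eps=R\qquad(s\ge0).
\]
Thus $G(v)=F(v)$, and $w$ solves \eqref{eq:w}.

It follows that $u(t):=U(t)\F^{-1}w(\log t)$ continues the local solution to all $t\ge1$. By \eqref{eq:uv} and \eqref{eq:close},
\[
\|u(t)-M(t)D(t)A^+(\log t)\|_p=t^{-\frac12+\frac1p}\|(v-A)(\log t)\|_p
\le12\eps\,t^{-\frac34+\frac1{2p}+\delta\eps^2},
\]
which is \eqref{eq:asymp} for $t\ge1$.

For negative times, note that $F(\ol z)=\ol{F(z)}$. Let $\tilde u$ and $\tilde A^+$ be the solution and the profile just constructed for the complex conjugate data. Then $u(t)=\ol{\tilde u(-t)}$ solves \eqref{eq:NLS} for $t\le0$. It satisfies \eqref{eq:asymp} with $A^-(s,\xi)=\ol{\tilde A^+(-s,-\xi)}$, which solves \eqref{eq:ODE}, and we put $\psi^-=A^-(0)$. Uniqueness is part of Proposition \ref{prop:local}.
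\end{proof}

\begin{remark}
For positive times we used only two facts: each $F_j$ is a linear combination of monomials $u_k\ol{u_l}u_m$, and solutions of \eqref{eq:ODE} satisfy \eqref{eq:bdd} for $s\ge0$. The same proof therefore gives the part $t\ge0$ of Theorem \ref{thm:main} for every such system, with any number of components and with complex coefficients. This covers, in particular, the weak null gauge condition and the class of \cite{Ma}.
\end{remark}

\end{document}
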